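\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\sO{{\mathcal O}}
\newcommand\sD{{\mathcal D}}
\newcommand\rp{{\mathbf P}}
\newcommand\rz{{\mathbf Z}}
\newcommand\rc{{\mathbf C}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}

\subjclass[2020]{14E08, 14K12, 14H40}

\title{Degree of irrationality of abelian varieties and curve classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
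We prove that a principally polarized abelian variety of dimension $d$ on which $k$ times the minimal curve class is effective has degree of irrationality at most $(2k)^d$. This solves a problem raised by Moretti--Rojas. The same construction gives the bound $(d+1)!$ for every principally polarized abelian variety, and lowers the known bound for Prym varieties from $2^{2d-1}$ to $4^{d-1}+2^{d-1}$. Finally, we answer a second question of Moretti--Rojas by showing that the degree of their secant maps on Jacobians never drops.
\end{abstract}

\maketitle

\section{Introduction}

Given a complex projective variety $X$ of dimension $n$, its \emph{degree of irrationality} $\irr(X)$ is the least degree of a dominant rational map $X\dashrightarrow\rp^n$. Estimating this number for an abelian variety $A$ of dimension $d$ is a basic problem of the subject (see the survey \cite{CM}). Alzati--Pirola proved that $\irr(A)\geq d+1$ (\cite{AP}), and Colombo--Martin--Naranjo--Pirola raised this to $(3d+1)/2$ for very general $A$ with $d\geq 3$ (\cite{CMNP}). Abelian surfaces satisfy $\irr(A)\leq 4$, with equality for most of them (\cite{Ch}, \cite{CS}, \cite{Ma}). For a principally polarized abelian variety $(A,\Theta)$ of higher dimension, the upper bounds known to us are
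\begin{align*}
\irr(A)&\leq 2^d && \mbox{if $A$ is a Jacobian,}\\
\irr(A)&\leq 2^{2d-1} && \mbox{if $A$ is the Prym variety of an \'etale double cover,}\\
\irr(A)&\leq 2^d\,d! && \mbox{in general.}
\end{align*}
The last one comes from a general subsystem of $|2\Theta|$. The first two were proved by Moretti--Rojas by means of Picard bundles (\cite{MR}). For a general curve, a map of degree $2^d$ from the Jacobian to a rational variety also appears in work of Tevelev (\cite{Te}).

Jacobians contain a curve of minimal class $\theta^{d-1}/(d-1)!$, and Prym varieties carry an effective cycle of twice that class. In the introduction of \cite{MR}, Moretti--Rojas raise the problem of bounding $\irr(A)$ in terms of $d$ and of the least effective multiple of the minimal class, with Prym--Tyurin varieties as the first case to consider. Our main result gives such a bound.

\begin{theorem}\label{intr-thm}
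Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $d$, and let $k\geq 1$. If the class $k\,\theta^{d-1}/(d-1)!$ is represented by an effective one-cycle, then
$$\irr(A)\;\leq\;(2k)^d.$$
In particular this holds for every Prym--Tyurin variety of exponent $k$.
\end{theorem}

The cycle may be singular, reducible or non-reduced. For $k=1$ we recover the bound for Jacobians. We refer to Theorem \ref{general} for a version that applies to any variety mapping generically finitely to a product of Jacobians, and to Corollary \ref{covers} for Prym varieties of covers of arbitrary degree.

Theorem \ref{intr-thm} is useful when $k$ is small compared to $d$. Our second bound needs no curve at all, and it improves the general estimate above by the factor $2^d/(d+1)$.

\begin{theorem}\label{intr-all}
Every principally polarized abelian variety $(A,\Theta)$ of dimension $d$ satisfies
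$$\irr(A)\;\leq\;(d+1)!.$$
More precisely, let $\vartheta$ be the theta function of $\Theta$, and let $a_0,\ldots,a_d\in A$ be such that the translates $\Theta-a_i$ meet properly. Then, for general $b\in A$, the map
\begin{equation}\label{explicit}
A\dashrightarrow\rp^d,\qquad z\longmapsto\Big[\frac{\vartheta(z+a_0)}{\vartheta(z+a_0+b)}:\cdots:\frac{\vartheta(z+a_d)}{\vartheta(z+a_d+b)}\Big]
\end{equation}
is dominant of degree $(d+1)!$.
\end{theorem}

In the second part of the paper we return to the two families treated in \cite{MR}. For Prym varieties Theorem \ref{intr-thm} gives $4^d$. A variant of the construction, which uses Mumford's parity theorem, does better and improves on \cite{MR} for all $d\geq 2$.

\begin{theorem}\label{intr-prym}
If $P$ is the Prym variety of a connected \'etale double cover of a smooth curve of genus $d+1\geq 2$, then
$$\irr(P)\;\leq\;4^{d-1}+2^{d-1}.$$
\end{theorem}

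A general principally polarized abelian variety of dimension at most five is such a Prym variety (\cite{Be1}). Its degree of irrationality is therefore at most $72$ in dimension four and at most $272$ in dimension five, where \cite{MR} gives $128$ and $512$.

For a curve $C$ of genus $g\geq 2$, the maps of \cite{MR} have the following description. Embed $C$ in $\rp^{2g-1}$ by $\omega_C((g+1)p_0)$, where $p_0\in C$, and fix a $g$-plane $\Lambda$. Sending a divisor to the point where its span meets $\Lambda$ defines a \emph{secant map} $\varphi_\Lambda:C^{(g)}\dashrightarrow\Lambda$, which has degree $2^g$ for general $\Lambda$. In \cite[\S4]{MR} it is asked whether $\varphi_\Lambda$ is always dominant, and whether a special $\Lambda$ can give a smaller degree. The case $g=2$ is settled there, and we treat every genus.

\begin{theorem}\label{intr-secant}
The map $\varphi_\Lambda$ is dominant of degree $2^g$ for every $g$-plane $\Lambda\subset\rp^{2g-1}$.
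\end{theorem}

We now outline the proof of the three upper bounds. We work with a base-point-free family of divisors on a birational model of $A$ whose members are linearly equivalent only up to twists by $\Pic^0(A)$. This is close to the continuous global generation of Pareschi--Popa (\cite{PP}). Equations $s_0,\ldots,s_n$ of such divisors are sections of different line bundles, so they do not define a map to $\rp^n$. However, the twists are invariant under translation. Hence the quotients $s_i/t_b^*s_i$ are rational sections of a single line bundle, as in \eqref{explicit}. The fibres of the resulting map are rank-one loci of $2\times(n+1)$ matrices, and we show that for general $b$ these loci have no excess components. Porteous' formula then computes the class of a fibre (Propositions \ref{determinantal} and \ref{main}). We apply this to translates of $\Theta$, to the divisors $p+C^{(g-1)}$ on a symmetric product, and to their analogues over a Prym variety. A second general translation allows us to restrict the maps from a Jacobian to any variety mapping to it (Lemma \ref{restrict}).

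\begin{problem}
We do not claim that the bounds above are optimal. It would be interesting to decide whether $\irr(A)\leq c^d$ holds for all principally polarized abelian varieties with an absolute constant $c$, and whether a very general Jacobian of dimension $g$ has degree of irrationality exactly $2^g$.
\end{problem}

\subsection*{Notation}
We work over $\rc$. Varieties are reduced and irreducible, and a set of negative dimension is empty. Cycle classes are taken in rational homology, which we identify with cohomology on smooth projective varieties. We write $t_b$ for the translation by $b$, and $\theta$ for the class of a polarization $\Theta$. Effective Cartier divisors on a variety of dimension $d$ \emph{meet properly} if, for every $e$, any $e$ of them intersect in dimension at most $d-e$.

\section{Preliminaries: fibre classes and continuous systems}\label{secprelim}

Let $A$ be an abelian variety of dimension $d$.

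\begin{defn}
Let $\phi:A\dashrightarrow R$ be a rational map to a variety of dimension $n$, defined on a dense open set $U$. We say that $\phi$ has \emph{fibre class} $\gamma\in H^{2n}(A)$ if, for general $r\in R$, the closure $F_r$ of $(\phi_{|U})^{-1}(r)$ has class $\gamma$.
\end{defn}

If $\phi$ is not dominant, then $F_r$ is empty and $\gamma=0$. Otherwise $F_r$ is reduced of pure codimension $n$. A general fibre meets a fixed proper closed subset of $U$ in dimension less than $d-n$, so the choice of $U$ is immaterial. For $n=d$ the fibre class is the degree of $\phi$. In general it computes the degrees of the restrictions of $\phi$.

\begin{lemma}\label{restrict}
Let $\phi:A\dashrightarrow R$ have fibre class $\gamma$, where $R$ is a rational variety of dimension $n$. Let $u:X\rightarrow A$ be a morphism from a projective variety of dimension $n$. If $e:=\int_Xu^*\gamma$ is positive, then $\irr(X)\leq e$.
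\end{lemma}

\begin{proof}
After resolving singularities we may assume that $X$ is smooth. Fix a general $r\in R$. The set $F_r\setminus U$ and the singular locus of $F_r$ have codimension greater than $n$ in $A$. By Kleiman's theorem \cite[Theorem 2]{Kl}, for general $b\in A$ the image of $t_b\circ u$ avoids both, and $(t_b\circ u)^{-1}(F_r)$ is finite and reduced. Thus this preimage consists of $e$ points.

Now consider the morphism
$$\Phi:\{(x,b)\in X\times A\,|\,u(x)+b\in U\}\longrightarrow R\times A,\qquad (x,b)\longmapsto\big(\phi(u(x)+b),b\big)$$
between varieties of the same dimension. We have just seen that its fibre has exactly $e$ points over a Zariski dense set of pairs $(r,b)$. Hence $\Phi$ is dominant of degree $e$, and the same is true of $\phi\circ t_b\circ u:X\dashrightarrow R$ for general $b$.
\end{proof}

Our maps will be built from the following data.

\begin{defn}\label{system}
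A \emph{continuous system} on $A$ consists of a birational morphism $\pi:Z\rightarrow A$ from a projective variety, and a set $\sD$ of effective Cartier divisors on $Z$, such that:
\begin{itemize}
\item[(i).] for all $G,G'\in\sD$ there is $\alpha\in\Pic^0(A)$ with $\sO_Z(G-G')\simeq\pi^*\alpha$;
\item[(ii).] every finite subset of $Z$ is disjoint from some member of $\sD$.
\end{itemize}
By (i), all members of $\sD$ have the same class $x\in H^2(Z)$. We set
$$\sigma_j\;:=\;\pi_*\big(x^j\cap[Z]\big)\;\in\;H^{2j}(A)\qquad\mbox{for}\quad 0\leq j\leq d.$$
\end{defn}

\begin{lemma}\label{proper}
For every $n\geq 0$ a continuous system has members $G_0,\ldots,G_n$ that meet properly.
\end{lemma}

\begin{proof}
Suppose that $G_0,\ldots,G_{i-1}$ have been chosen. Pick a point on each irreducible component of each of their partial intersections, and use (ii) to choose $G_i$ missing all these points.
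\end{proof}

\begin{ex}\label{extheta}
Let $\Theta$ be an effective ample divisor on $A$. Its translates form a continuous system with $Z=A$ and $\sigma_j=\theta^j$.
\end{ex}

\begin{ex}\label{exjac}
Let $C$ be a smooth curve of genus $g\geq 1$, let $1\leq m\leq g$, and let $a:C^{(m)}\rightarrow\Pic^m(C)\simeq J(C)$ be the Abel map. For $p\in C$ put $X_p:=p+C^{(m-1)}$. These divisors are algebraically equivalent, and their class $x$ is ample (\cite[VII, Proposition 2.2]{ACGH}). Since $a$ is an Albanese map, each $\sO(X_p-X_q)$ is pulled back from $\Pic^0(J(C))$. Moreover, a given point of $C^{(m)}$ lies on only finitely many $X_p$. Poincar\'e's formula gives
\begin{equation}\label{poincare}
a_*(x^j)\;=\;[W_{m-j}]\;=\;\frac{\theta^{g-m+j}}{(g-m+j)!}\qquad\mbox{for}\quad 0\leq j\leq m.
\end{equation}
For $m=g$ the map $a$ is birational. So the $X_p$ form a continuous system on $J(C)$ with $\sigma_j=\theta^j/j!$.
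\end{ex}

\section{Rational maps from continuous systems}\label{secproof}

We start with a statement about two families of divisors on an arbitrary projective variety.

\begin{prop}\label{determinantal}
Let $Y$ be a projective variety of dimension $d$, and let $1\leq n\leq d$. Let $D_0,\ldots,D_n,E_0,\ldots,E_n$ be $2n+2$ effective Cartier divisors that meet properly, with equations $s_0,\ldots,s_n,s'_0,\ldots,s'_n$. Assume that all $D_i$ have class $x$, that all $E_i$ have class $y$, and that there are a line bundle $M$ and isomorphisms $\sO_Y(D_i-E_i)\simeq M$ for all $i$. Use these to define
$$\phi\;:=\;[s_0/s'_0:\cdots:s_n/s'_n]\;:\;Y\dashrightarrow\rp^n.$$
If $Y^\circ\subset Y$ is a smooth dense open set disjoint from all $D_i$ and $E_i$, then the closure of the fibre of $\phi_{|Y^\circ}$ over a general point of $\rp^n$ has class
$$\big(x^n+x^{n-1}y+\cdots+y^n\big)\cap[Y].$$
\end{prop}

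\begin{proof}
Take a general $c=(c_0,\ldots,c_n)\in(\rc^*)^{n+1}$ and consider the map of vector bundles
$$\psi_c:\sO_Y\oplus M\longrightarrow\bigoplus_{i=0}^n\sO_Y(D_i)$$
whose two columns are $(s_i)_i$ and $(c_is'_i)_i$. Let $\Delta_c$ be the subscheme where $\psi_c$ has rank at most one. The scheme $\Delta_c\cap Y^\circ$ is the fibre of $\phi_{|Y^\circ}$ over $[c]$. By generic smoothness it is either empty or smooth of pure dimension $d-n$. We claim that
\begin{equation}\label{noexcess}
\dim\,(\Delta_c\setminus Y^\circ)\;<\;d-n.
\end{equation}

The locus where one of the two columns vanishes has dimension at most $d-n-1$, because the divisors meet properly. At any other point of $\Delta_c$ the columns are non-zero and proportional, so their entries vanish for the same set of indices $I\subsetneq\{0,\ldots,n\}$. Such a point lies in
$$Y_I\;:=\;\{s_i=s'_i=0\mbox{ for }i\in I,\;\; s_is'_i\neq 0\mbox{ for }i\notin I\}.$$
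This set does not depend on $c$, and it has dimension at most $d-2|I|$. The quotients $s_i/s'_i$ with $i\notin I$ define a morphism $Y_I\rightarrow\rp^{n-|I|}$, and $\Delta_c\cap Y_I$ is its fibre over the general point $[c_i]_{i\notin I}$. Therefore
$$\dim\,(\Delta_c\cap Y_I)\;\leq\;(d-2|I|)-(n-|I|)\;=\;d-n-|I|,$$
which is less than $d-n$ if $I\neq\emptyset$. For $I=\emptyset$ we apply the same argument to $Y_\emptyset\setminus Y^\circ$, which has dimension less than $d$. This proves \eqref{noexcess}.

By \cite[Theorem 14.4]{Fu}, the map $\psi_c$ has a degeneracy class in the Chow group $A_{d-n}(\Delta_c)$, and this class restricts to $[\Delta_c\cap Y^\circ]$ over $Y^\circ$. By \eqref{noexcess} it is the class of the closure of $\Delta_c\cap Y^\circ$. On the other hand, Porteous' formula says that its image in the homology of $Y$ is the cap product of $[Y]$ with the term of degree $n$ in $(1+x)^{n+1}/(1+x-y)$. This term is
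$$\sum_{i=0}^n\binom{n+1}{i}x^i(y-x)^{n-i}\;=\;\sum_{j=0}^nx^jy^{n-j}.$$
Indeed, as polynomials in $x$ and $y$, both sides give $y^{n+1}-x^{n+1}$ when multiplied by $y-x$.
\end{proof}

In order to meet the hypotheses of Proposition \ref{determinantal}, we pair a continuous system with a general translate of itself.

\begin{prop}\label{main}
Let $A$ be an abelian variety of dimension $d$, with a continuous system whose classes are $\sigma_0,\ldots,\sigma_d$. For every $1\leq n\leq d$ there is a rational map $A\dashrightarrow\rp^n$ with fibre class
$$\sum_{j=0}^n\sigma_j\cdot\sigma_{n-j}.$$
\end{prop}

\begin{proof}
Let $\pi:Z\rightarrow A$ be as in Definition \ref{system}. By Lemma \ref{proper} we can choose members $G_0,\ldots,G_n$ of the system that meet properly. Consider the surjective morphism
$$\delta:Z\times Z\longrightarrow A,\qquad(z,z')\longmapsto\pi(z')-\pi(z),$$
and its fibre $Y_b$ over a general point $b$. Every component of $Y_b$ has dimension at least $d$. Moreover, for any closed set $T\subset Z\times Z$ fixed before $b$, we have
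\begin{equation}\label{generalfibre}
\dim\,(T\cap Y_b)\;\leq\;\dim T-d.
\end{equation}

Let $Z^\circ\subset Z$ be a dense open set on which $\pi$ is an open immersion. Applying \eqref{generalfibre} to the complement of $Z^\circ\times Z^\circ$, we see that every component of $Y_b$ meets $Z^\circ\times Z^\circ$. There the scheme $Y_b$ is isomorphic to the open subset $\pi(Z^\circ)\cap(\pi(Z^\circ)-b)$ of $A$. Hence $Y_b$ is irreducible and generically reduced. We denote by $Y$ the underlying variety and by $p,q:Y\rightarrow Z$ the two projections. Then $\rho:=\pi\circ p:Y\rightarrow A$ is birational, and $\pi\circ q=t_b\circ\rho$.

Next we apply \eqref{generalfibre} to the finitely many sets
$$T\;=\;\Big(\bigcap_{i\in I}G_i\Big)\times\Big(\bigcap_{i\in I'}G_i\Big),\qquad I,I'\subset\{0,\ldots,n\},$$
which have dimension at most $2d-|I|-|I'|$. We find that $D_i:=p^*G_i$ and $E_i:=q^*G_i$ are effective Cartier divisors on $Y$, and that all $2n+2$ of them meet properly. Write $\sO_Z(G_i-G_0)\simeq\pi^*\alpha_i$ with $\alpha_i\in\Pic^0(A)$. Since $\alpha_i$ is translation invariant,
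$$\sO_Y(E_i-E_0)\;\simeq\;\rho^*t_b^*\alpha_i\;\simeq\;\rho^*\alpha_i\;\simeq\;\sO_Y(D_i-D_0).$$
So the line bundles $\sO_Y(D_i-E_i)$ are all isomorphic, and Proposition \ref{determinantal} applies. We take $Y^\circ$ small enough that $\rho$ is an open immersion on it. This gives a rational map $\phi\circ\rho^{-1}:A\dashrightarrow\rp^n$ with fibre class
$$\sum_{j=0}^n\rho_*\big((p^*x^j\cdot q^*x^{n-j})\cap[Y]\big).$$

It remains to identify the summands. The scheme $Y_b$ is the preimage under $\pi\times\pi$ of the graph $\Gamma_b\subset A\times A$ of $t_b$. It has the expected dimension, it is generically reduced, and $Z\times Z$ is smooth at its generic point. Therefore $[Y]=(\pi\times\pi)^*[\Gamma_b]\cap[Z\times Z]$, and the projection formula yields
$$(\pi\times\pi)_*\big((p^*x^j\cdot q^*x^{n-j})\cap[Y]\big)\;=\;[\Gamma_b]\cdot(\sigma_j\times\sigma_{n-j}).$$
As $\Gamma_b$ is homologous to the diagonal, the push-forward of this class to the first factor is $\sigma_j\cdot\sigma_{n-j}$.
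\end{proof}

We now combine this with Lemma \ref{restrict}. In the case of a Jacobian, the translation in that lemma amounts to choosing a general line bundle of degree $g$ on the curve. Kleiman's theorem is used in the same way in \cite[Lemma 3.4]{LN}, to control the twists of such a line bundle by the Picard variety of an abelian variety.

\begin{theorem}\label{general}
Let $X$ be a projective variety of dimension $n\geq 1$, and let $u:X\rightarrow A$ be a morphism to a polarized abelian variety $(A,\Theta)$ which is generically finite onto its image.
\begin{itemize}
\item[(i).] We have $\irr(X)\leq(n+1)\int_Xu^*\theta^n$.
\item[(ii).] If $(A,\Theta)$ is a product of principally polarized Jacobians of smooth curves, then
$$\irr(X)\;\leq\;\frac{2^n}{n!}\int_Xu^*\theta^n.$$
\end{itemize}
\end{theorem}

\begin{proof}
The hypothesis on $u$ gives $\int_Xu^*\theta^n>0$. By Example \ref{extheta} and Proposition \ref{main} there is a map $A\dashrightarrow\rp^n$ with fibre class $(n+1)\theta^n$. So (i) follows from Lemma \ref{restrict}.

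For (ii), write $A=J(C_1)\times\cdots\times J(C_r)$ and $\theta=\theta_1+\cdots+\theta_r$. Then
$$\frac{1}{n!}\int_Xu^*\theta^n\;=\;\sum_{n_1+\cdots+n_r=n}\;\int_Xu^*\Big(\frac{\theta_1^{n_1}}{n_1!}\cdots\frac{\theta_r^{n_r}}{n_r!}\Big).$$
All terms are non-negative because the $\theta_i$ are nef. Fix $(n_1,\ldots,n_r)$ giving a positive term; necessarily $n_i\leq g(C_i)$. By Example \ref{exjac} and Proposition \ref{main} there are maps $J(C_i)\dashrightarrow\rp^{n_i}$ with fibre classes
$$\sum_{j=0}^{n_i}\frac{\theta_i^{j}}{j!}\cdot\frac{\theta_i^{n_i-j}}{(n_i-j)!}\;=\;2^{n_i}\,\frac{\theta_i^{n_i}}{n_i!},$$
where for $n_i=0$ we take the constant map. Their product $A\dashrightarrow\rp^{n_1}\times\cdots\times\rp^{n_r}$ has fibre class $2^n\prod_i\theta_i^{n_i}/n_i!$. By Lemma \ref{restrict}, $\irr(X)$ is at most $2^n$ times the chosen term.
\end{proof}

The first two theorems of the Introduction now follow.

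\begin{proof}[Proof of Theorem \ref{intr-thm}]
Write the given cycle as $\sum_{i=1}^r\nu_{i*}[C_i]$, where the $C_i$ are the normalizations of its components, repeated according to multiplicity, and $\nu_i:C_i\rightarrow A$ are the induced maps. Pulling back line bundles defines a homomorphism
$$u:\Pic^0(A)\longrightarrow J(C_1)\times\cdots\times J(C_r).$$
Let $\ell$ be the pull-back under $u$ of the product polarization. The polarization of a Jacobian is the intersection form of the curve. Hence, up to the usual sign convention, $\ell$ is the following alternating form on $H_1(\Pic^0(A),\rz)=H^1(A,\rz)$:
$$(\alpha,\beta)\;\longmapsto\;\sum_{i=1}^r\int_{C_i}\nu_i^*(\alpha\wedge\beta)\;=\;k\int_A\alpha\wedge\beta\wedge\frac{\theta^{d-1}}{(d-1)!}.$$
Choose a basis $e_1,f_1,\ldots,e_d,f_d$ of $H^1(A,\rz)$ with $\theta=\sum_ie_i\wedge f_i$. In this basis the form above is $k$ times the standard symplectic form. It is non-degenerate, so $u$ has finite kernel and $\ell$ is a polarization of type $(k,\ldots,k)$. Thus $\int\ell^d/d!=k^d$. Since $A\simeq\Pic^0(A)$, Theorem \ref{general} (ii) gives $\irr(A)\leq 2^dk^d$.

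Finally, on a Prym--Tyurin variety of exponent $k$ the Abel--Prym map provides a cycle of the required class (\cite[\S12.2]{BL}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{intr-all}]
Points $a_0,\ldots,a_d$ as in the statement exist by Lemma \ref{proper}. We run the proof of Proposition \ref{main} for the system of Example \ref{extheta}, with $n=d$ and $G_i=\Theta-a_i$. Up to rescaling the coordinates of $\rp^d$, the resulting map is \eqref{explicit}. Its degree is $(d+1)\int_A\theta^d=(d+1)!$.
\end{proof}

Theorem \ref{general} also covers polarizations that are not principal.

\begin{cor}\label{covers}
Let $f:\widetilde C\rightarrow C$ be a cover of degree $m$ of smooth connected curves, with $C$ of genus $h$. If the identity component $P$ of the kernel of $\Nm:J(\widetilde C)\rightarrow J(C)$ has dimension $d\geq 1$, then $\irr(P)\leq 2^dm^h$.
\end{cor}

\begin{proof}
The abelian subvarieties $P$ and $B:=f^*J(C)$ of $(J(\widetilde C),\widetilde\Theta)$ are complementary, so $\chi(\widetilde\Theta_{|P})=\chi(\widetilde\Theta_{|B})$ (\cite[\S12.1]{BL}). Under the isogeny $J(C)\rightarrow B$, the class $\widetilde\theta$ pulls back to $m$ times the principal polarization (\cite[\S12.3]{BL}). Hence $\int_P\widetilde\theta^{\,d}/d!\leq m^h$, and we conclude by Theorem \ref{general} (ii).
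\end{proof}

\section{Prym varieties}\label{secprym}

In this section $f:\widetilde C\rightarrow C$ is a connected \'etale double cover, with $g(C)=d+1\geq 2$ and $g(\widetilde C)=2d+1$. We recall the following facts from \cite{Mu}. The fibre of $\Nm:\Pic^{2d}(\widetilde C)\rightarrow\Pic^{2d}(C)$ over $\omega_C$ is the disjoint union of two translates $P^+$ and $P^-$ of the Prym variety $P$. The number $h^0(\widetilde C,L)$ is even on $P^+$ and odd on $P^-$. The class $\widetilde\theta$ restricts to $2\xi$, where $\xi$ is the principal polarization of $P$.

We identify $P$ with $P^-$, and we consider the commutative square
$$\begin{array}{ccc}
\widetilde C^{(2d)} & \stackrel{\widetilde a}{\longrightarrow} & \Pic^{2d}(\widetilde C)\\[2pt]
{\scriptstyle\mu}\big\downarrow & & \big\downarrow{\scriptstyle\Nm}\\[2pt]
C^{(2d)} & \stackrel{a}{\longrightarrow} & \Pic^{2d}(C)
\end{array}$$
where $\widetilde a$ and $a$ are the Abel maps and $\mu$ is induced by $f$. Let $S:=\widetilde a^{-1}(P^-)$, with its natural scheme structure, and let $\pi:S\rightarrow P^-$ be the restriction of $\widetilde a$. As in Example \ref{exjac}, $x$ denotes the class of the divisors $X_p\subset\widetilde C^{(2d)}$.

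The scheme $S$ is one of the special subvarieties studied by Beauville (\cite{Be2}), and it is also the model used in \cite{MR}. The classes in the next lemma are familiar from Prym--Brill--Noether theory (\emph{cf}. \cite{DP}, \cite{Ta}). We include a short proof that needs no generality assumption on the cover.

\begin{lemma}\label{prymclasses}
The scheme $S$ has pure dimension $d$, and
$$\pi_*\big(x^j\cap[S]\big)\;=\;2^{j-1}\,\frac{\xi^j}{j!}\qquad\mbox{for}\quad 1\leq j\leq d.$$
\end{lemma}

\begin{proof}
The scheme-theoretic fibre of $a$ over $\omega_C$ is the projective space $|\omega_C|\simeq\rp^d$. Hence $S$ is open and closed in $\mu^{-1}(|\omega_C|)$. The morphism $\mu$ is finite and surjective between smooth varieties, so it is flat. It follows that $S$ is regularly embedded of codimension $d$ in $\widetilde C^{(2d)}$, and that its normal bundle is the pull-back of the normal bundle $N$ of $|\omega_C|$ in $C^{(2d)}$.

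On the other hand, the embedding $\iota:P^-\hookrightarrow\Pic^{2d}(\widetilde C)$ has codimension $d+1$. The differential of $\Nm$ identifies its normal bundle with the trivial bundle with fibre $H^1(C,\sO_C)$. The excess bundle on $S$ is therefore the pull-back of the cokernel of
$$da:N\longrightarrow H^1(C,\sO_C)\otimes\sO_{|\omega_C|}.$$
At the divisor $D$ of a form $\omega$, the image of $da$ is the annihilator of $H^0(C,\omega_C(-D))=\rc\,\omega$. So this cokernel is $\sO_{|\omega_C|}(1)$. For $q\in C$, the divisor $X_q\subset C^{(2d)}$ cuts a hyperplane on $|\omega_C|$, and $\mu^*X_q=X_p+X_{p'}$ where $f^{-1}(q)=\{p,p'\}$. Thus the excess bundle has first Chern class $2x$, and the excess intersection formula \cite[Theorem 6.3]{Fu} gives
$$\iota^!\big[\widetilde C^{(2d)}\big]\;=\;2x\cap[S].$$
The Gysin map commutes with Chern classes and with proper push-forward. Applying \eqref{poincare} to $\widetilde C$ with $m=2d$, we obtain
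$$2\,\pi_*\big(x^j\cap[S]\big)\;=\;\iota^*\widetilde a_*(x^{j-1})\;=\;\iota^*\frac{\widetilde\theta^{\,j}}{j!}\;=\;\frac{(2\xi)^j}{j!}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{intr-prym}]
The fibre of $\pi$ over $L\in P^-$ is the linear system $|L|$, which is non-empty because $h^0(\widetilde C,L)$ is odd. As $\dim S=\dim P^-$, a general fibre is a single point. Hence exactly one irreducible component $Z$ of $S$ dominates $P^-$, and $\pi:Z\rightarrow P^-$ is birational.

All but finitely many $X_p$ restrict to effective Cartier divisors on $Z$. By the properties recalled in Example \ref{exjac}, these restrictions form a continuous system on $P$. Let $\sigma_0=1,\sigma_1,\ldots,\sigma_d$ be its classes. By Proposition \ref{main} there is a rational map $P\dashrightarrow\rp^d$ whose general fibre has
$$e\;:=\;\sum_{j=0}^d\int_P\sigma_j\cdot\sigma_{d-j}$$
points.

Intersecting an effective cycle with a general $X_p$ gives an effective cycle. Since $[Z]$ and $[S]-[Z]$ are effective, Lemma \ref{prymclasses} shows that both $\sigma_j$ and $2^{j-1}\xi^j/j!-\sigma_j$ are classes of effective (possibly zero) cycles for $1\leq j\leq d$. On an abelian variety, effective cycles of complementary dimensions have non-negative intersection number. Therefore $e\geq\int_P\sigma_d=\int_Zx^d$, which is positive because $x$ is ample. So the map is dominant of degree $e$. For the same reason,
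$$e\;\leq\;2\cdot 2^{d-1}+2^{d-2}\sum_{j=1}^{d-1}\binom{d}{j}\;=\;4^{d-1}+2^{d-1}.\qedhere$$
\end{proof}

\begin{rmk}
By Lemma \ref{prymclasses}, the finite map $\mu:S\rightarrow|\omega_C|$ has degree $\int_S(2x)^d=2^{2d-1}$, which is the bound of \cite{MR}. The factor $1/2$ in that lemma enters this computation once, whereas it enters twice in each of the middle terms $\sigma_j\cdot\sigma_{d-j}$. This accounts for the improvement.
\end{rmk}

\section{Secant maps of Jacobians}\label{secsecant}

Let $C$ be a smooth curve of genus $g\geq 2$, let $H:=\omega_C((g+1)p_0)$, and let $\rp^{2g-1}$ be the space of lines in $H^0(C,H)^\vee$. For every $D\in C^{(g)}$ the line bundle $H(-D)$ has degree $2g-1$, so the span $\langle D\rangle\subset\rp^{2g-1}$ has dimension $g-1$. The cones over these spans form a subbundle of $H^0(C,H)^\vee\otimes\sO_{C^{(g)}}$. We denote by $Q$ the quotient bundle, which has rank $g$.

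Fix an arbitrary $g$-plane $\Lambda$ and put
$$B_j\;:=\;\{D\in C^{(g)}\,|\,\dim\,(\langle D\rangle\cap\Lambda)\geq j\}.$$
The case $j=1$ of the following estimate is contained in \cite[\S3]{MR}.

\begin{lemma}\label{baselocus}
We have $\dim B_j\leq g-1-j$ for all $j\geq 1$.
\end{lemma}

\begin{proof}
We may assume $j\leq g-1$, since otherwise $B_j$ is empty. Let $W\subset H^0(C,H)$ be the $(g-1)$-dimensional space of linear forms vanishing on $\Lambda$, and let $W(-D)\subset W$ consist of those that also vanish on $D$. Grassmann's formula gives $\dim\,(\langle D\rangle\cap\Lambda)=\dim W(-D)$.

Fix a subspace $W'\subset W$ of dimension $g-j$. If $D\in B_j$, then $W(-D)\cap W'\neq 0$. So $D$ is contained in a member of the linear system $|W'|$, which has dimension $g-1-j$. The claim follows because each member contains only finitely many effective divisors of degree $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intr-secant}]
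The incidence scheme
$$I\;:=\;\{(D,z)\in C^{(g)}\times\Lambda\,|\,z\in\langle D\rangle\}$$
is the zero scheme of a section of $Q\boxtimes\sO_\Lambda(1)$, so all its components have dimension at least $g$. Its fibres over $B_j\setminus B_{j+1}$ are $j$-planes. By Lemma \ref{baselocus}, the part of $I$ lying over $B_1$ has dimension at most $g-1$, and thus contains no component. Away from $B_1$ the cone over $\Lambda$ surjects onto $Q$ with kernel a line bundle, so there $I$ maps isomorphically onto $C^{(g)}\setminus B_1$.

We conclude that $I$ is irreducible and generically reduced of dimension $g$, and that it is supported on the closure of the graph of $\varphi_\Lambda$. Hence this closure has class $c_g\big(Q\boxtimes\sO_\Lambda(1)\big)$. Intersecting with $C^{(g)}\times\{z\}$ we get
$$\deg\varphi_\Lambda\;=\;\int_{C^{(g)}}c_g(Q),$$
where the degree of a non-dominant map is understood to be zero. The right-hand side does not depend on $\Lambda$. Since $\deg\varphi_\Lambda=2^g$ for general $\Lambda$ by \cite[\S4]{MR}, the same holds for every $\Lambda$.
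\end{proof}

\begin{thebibliography}{CMNP}

\bibitem[AP]{AP} A. Alzati and G. P. Pirola, \emph{On the holomorphic length of a complex projective variety}, Arch. Math. \textbf{59} (1992).

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[Be1]{Be1} A. Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. \textbf{41} (1977).

\bibitem[Be2]{Be2} A. Beauville, \emph{Sous-vari\'et\'es sp\'eciales des vari\'et\'es de Prym}, Compositio Math. \textbf{45} (1982).

\bibitem[BL]{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, second edition, Springer, 2004.

\bibitem[Ch]{Ch} N. Chen, \emph{Degree of irrationality of very general abelian surfaces}, Algebra Number Theory \textbf{13} (2019).

\bibitem[CM]{CM} N. Chen and O. Martin, \emph{A primer on measures of irrationality}, preprint.

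\bibitem[CS]{CS} N. Chen and D. Stapleton, \emph{Fano hypersurfaces with arbitrarily large degrees of irrationality}, Forum Math. Sigma \textbf{8} (2020).

\bibitem[CMNP]{CMNP} E. Colombo, O. Martin, J. C. Naranjo and G. P. Pirola, \emph{Degree of irrationality of a very general abelian variety}, Int. Math. Res. Not. (2022).

\bibitem[DP]{DP} C. De Concini and P. Pragacz, \emph{On the class of Brill--Noether loci for Prym varieties}, Math. Ann. \textbf{302} (1995).

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Kl]{Kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974).

\bibitem[LN]{LN} L. Lombardi and W. Niu, \emph{Theta-regularity of curves and Brill--Noether loci}, arXiv preprint (2014).

\bibitem[Ma]{Ma} O. Martin, \emph{The degree of irrationality of most abelian surfaces is 4}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022).

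\bibitem[MR]{MR} F. Moretti and A. Rojas, \emph{Picard bundles and the degree of irrationality of Jacobians and Pryms}, arXiv:2605.18469.

\bibitem[Mu]{Mu} D. Mumford, \emph{Prym varieties I}, in: Contributions to analysis, Academic Press, 1974.

\bibitem[PP]{PP} G. Pareschi and M. Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[Ta]{Ta} N. Tarasca, \emph{A pointed Prym--Brill--Noether theorem}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem[Te]{Te} J. Tevelev, \emph{Scattering amplitudes of stable curves}, arXiv:2007.03831.

\end{thebibliography}

\end{document}
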